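\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Ql}{\mathbb{Q}_{\ell}}
\newcommand{\Gm}{\mathbb{G}_{m}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cEnd}{\mathcal{E}nd}
\newcommand{\IC}{\mathrm{IC}}

\title{A short proof of the support theorem\\ for the Hitchin fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic zero, a smooth
connected projective curve $X$ of genus $g$ over $k$, and an effective
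divisor $D$ of degree $d>2g-2$. We study the Hitchin fibration
$f:N\to\A$ of the moduli space of stable $D$-twisted Higgs bundles of
coprime rank and degree.
\medskip

Chaudouard and Laumon \cite{CL} proved that every simple constituent of
$Rf_{*}\Ql$ has the whole of $\A$ as its support. This was known from
Ng\^o \cite{Ngo} over the locus of integral spectral curves, and from
\cite{CL2} over the locus of reduced ones.
\medskip

Their proof, like its extensions in \cite{dC} and \cite{MS}, compares
Ng\^o's support inequality with a Severi inequality. The first of these is
the deep one. Ng\^o derives it from a freeness theorem, which requires a
polarization of a Tate module, the theory of weights, and an induction on
the supports. The polarization is constructed over all of $\A$ in
\cite[\S3.3]{dC}; Ancona and Fr\u{a}\c{t}il\u{a} \cite{AF} obtain one in
general from an ample line bundle. The work closest to this note is that
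of de Cataldo, Kim and Schnell \cite{dCKS}. They view the cohomology of a
fibre as a comodule over that of the group acting on it, and prove
freeness and a support theorem by means of mixed Hodge theory.
\medskip

The purpose of this note is to give a proof that needs no freeness
theorem. The constituents with a given support define a subspace of the
cohomology of a fibre, stable under the coaction of the group and under an
ample class $\eta$. A class $\alpha$ of lowest degree in this subspace is
necessarily invariant. The K\"unneth formula then shows that
$\eta^{b}\alpha\neq0$, where $b$ is the dimension of a closed orbit, and
this is Ng\^o's inequality (Section~\ref{s:ngo}). Beyond the statement of
the decomposition theorem, no weights, Hodge theory or polarization of a
Tate module are used, and each support is treated on its own.
\medskip

We keep the final numerical comparison of \cite{CL}, and we prove its other
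inputs. One Riemann--Roch computation at the fixed points of $\Gm$ replaces
both the adelic count of \cite[\S10]{CL} and the appeal to the
irreducibility of compactified Jacobians \cite{AIK}. Ng\^o's theorem over
the locus of integral curves is not assumed: it is obtained with the rest.

\section{The Hitchin fibration}

Fix coprime integers $n\geq1$ and $e$. By a Higgs bundle we mean a vector
bundle $\cE$ on $X$, of rank $n$ and degree $e$, together with a map
$\theta:\cE\to\cE(D)$. It is stable if all its nonzero proper
$\theta$-invariant subbundles have slope $<e/n$.

\begin{theorem}[Nitsure \cite{Nitsure}]
The stack of stable Higgs bundles is a $\Gm$-gerbe over a quasi-projective
scheme $N$. The characteristic polynomial of $\theta$ defines a projective
morphism
$$
f:N\to\A=\bigoplus_{i=1}^{n}H^{0}(X,\cO_{X}(iD)).
$$
\end{theorem}

This is the morphism $f_{n}^{\mathrm{st}}$ of \cite{CL}. We write
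$N_{a}=f^{-1}(a)$. Points are closed points unless we say otherwise.
\medskip

If $d=0$, then $X=\mathbb{P}^{1}$ and $D=0$, and stability forces $\theta$
to be a scalar and $\cE$ to be a line bundle. So either $N$ is empty or $f$
is an isomorphism, and there is nothing to prove. From now on $d>0$. Put
$$
d'=d-2g+2>0,\qquad d_{f}=n(g-1)+\frac{n(n-1)}{2}d+1 .
$$

The deformations of a stable $(\cE,\theta)$ are governed by the complex
$$
\cT=\bigl[\cEnd(\cE)\xrightarrow{[\theta,\,\cdot\,]}\cEnd(\cE)(D)\bigr]
$$
in degrees $0$ and $1$: the tangent space to $N$ is $H^{1}(X,\cT)$, and the
obstructions lie in $H^{2}(X,\cT)$ \cite{BR}. Stability gives
$H^{0}(X,\cT)=k$. It also gives $H^{2}(X,\cT)=0$, since the dual space
consists of the maps from $(\cE,\theta)$ to its twist by the line bundle
$\omega_{X}(-D)$, which has negative degree. Hence $N$ is smooth, of pure
dimension $d_{N}=n^{2}d+1$. By Riemann--Roch,
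\begin{equation}\label{e:dim}
d_{N}=\dim\A+d_{f}=2d_{f}-1+nd' .
\end{equation}

\section{Spectral curves}\label{s:spectral}

Let $p:\Sigma\to X$ be the total space of $\cO_{X}(D)$, with fibre
coordinate $u$. For $a\in\A$, the polynomial
$P_{a}=u^{n}+a_{1}u^{n-1}+\dots+a_{n}$ cuts out the spectral curve
$X_{a}\subset\Sigma$. We have
$p_{*}\cO_{X_{a}}=\bigoplus_{i=0}^{n-1}\cO_{X}(-iD)$, so that
$H^{0}(X_{a},\cO_{X_{a}})=k$.
\medskip

By Gauss's lemma, $P_{a}=P_{1}^{m_{1}}\cdots P_{s}^{m_{s}}$, where the
$P_{i}$ are distinct irreducible monic polynomials of the same kind, of
degrees $n_{i}$. Thus $\sum m_{i}n_{i}=n$, and $X_{a}$ is integral exactly
when $s=1$ and $n_{1}=n$. Let $\nu_{i}:C_{i}\to\Sigma$ be the normalization
of the curve $P_{i}=0$, let $g_{i}$ be the genus of $C_{i}$, and put
$$
\gamma_{a}=g_{1}+\dots+g_{s}.
$$

By the Cayley--Hamilton theorem, a Higgs bundle with characteristic
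polynomial $P_{a}$ is the direct image of a coherent $\cO_{X_{a}}$-module
$\cF$, on which $u$ acts as $\theta$ \cite{BNR}. The same holds in
families. Every root of $P_{a}$ is an eigenvalue of $\theta$, so the
support of $\cF$ is all of $X_{a}$ as a set. If $X_{a}$ is integral, the
modules that occur are torsion free of rank one, and stability is
automatic.

\section{Symmetries}

The relative Picard functor of the family of spectral curves is a smooth
algebraic space over $\A$. The identity components
$J_{a}=\mathrm{Pic}^{0}(X_{a})$ form an open subgroup $J\to\A$ of finite
type \cite[\S\S8.3, 8.4]{BLR}. A line bundle on $X_{a}$ lies in $J_{a}$ if
and only if it has degree zero on every $C_{i}$, and the homomorphism
$J_{a}\to\prod_{i}\mathrm{Pic}^{0}(C_{i})$ is surjective \cite[\S9.2]{BLR}.
\medskip

The group $J$ acts on $N$ over $\A$ by $\cF\mapsto\cL\otimes\cF$. Indeed
$\cL$ is trivial locally over $X$, so tensoring by $\cL$ preserves ranks
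and characteristic polynomials. Since $J_{a}$ is connected, it also
preserves the Euler characteristic of each submodule of $\cF$, hence degree
and stability.
\medskip

Let $\A^{\mathrm{sm}}$ be the open set where $X_{a}$ is smooth. It is
nonempty: for $n\geq2$ the system $|nD|$ has no base point, and we can take
$u^{n}+a_{n}$ where $a_{n}$ has simple zeros. The restriction
$f^{\mathrm{sm}}$ of $f$ over $\A^{\mathrm{sm}}$ is a torsor under the
relative Jacobian. In particular $f$ is surjective.

\begin{lemma}\label{l:orbit}
Every orbit of $J_{a}$ in $N_{a}$ has dimension at least $\gamma_{a}$.
\end{lemma}

\begin{proof}
Let $\cF\in N_{a}$. Modulo torsion, $\nu_{i}^{*}\cF$ is a vector bundle
$\mathcal{V}_{i}$ of rank $r_{i}>0$. If $\cL\otimes\cF\cong\cF$, then
$\nu_{i}^{*}\cL\otimes\mathcal{V}_{i}\cong\mathcal{V}_{i}$, and taking
determinants shows that $(\nu_{i}^{*}\cL)^{\otimes r_{i}}$ is trivial. So
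the stabilizer of $\cF$ has finite image in
$\prod_{i}\mathrm{Pic}^{0}(C_{i})$, which is a quotient of $J_{a}$ of
dimension $\gamma_{a}$.
\end{proof}

\section{Review of perverse sheaves}\label{s:perverse}

In this section and the next, $f:N\to A$ is any projective morphism of
quasi-projective $k$-schemes, with $N$ smooth of pure dimension $d_{N}$.
Cohomology has coefficients in $\Ql$, and Tate twists are omitted. For a
local system $L$ on a smooth dense open subset of an irreducible closed set
$Z\subset A$, we denote by $\IC_{Z,L}$ the intersection complex which
extends $L$ placed in degree $0$.

\begin{theorem}[Beilinson, Bernstein, Deligne and Gabber \cite{BBD}]
\label{t:dec}
The complex $K=Rf_{*}\Ql$ is a finite direct sum
$$
K\cong\bigoplus_{Z}\bigoplus_{m}\IC_{Z,L_{Z}^{m}}[-m],
$$
where the $Z\subset A$ are irreducible closed sets and the $L_{Z}^{m}$ are
semisimple local systems.
\end{theorem}

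We call $Z$ a \emph{support} if some $L_{Z}^{m}$ is nonzero. Fix a support
$Z$, and let $m^{-}$ and $m^{+}$ be the least and the greatest such $m$.
Since $K[d_{N}]$ is Verdier self-dual,
\begin{equation}\label{e:dual}
m^{-}+m^{+}=2(d_{N}-\dim Z).
\end{equation}

Let $\iota:Z\to A$ be the inclusion, and put $K_{Z}=\iota_{*}\iota^{!}K$.
For $a\in Z$, the adjunction map $K_{Z}\to K$ defines a graded subspace
$$
I=\mathrm{Im}\bigl(\cH^{*}(K_{Z})_{a}\to\cH^{*}(K)_{a}\bigr)
\subset H^{*}(N_{a}).
$$
The next lemma is standard; compare the intersection forms of de Cataldo
and Migliorini \cite{dCM}.

\begin{lemma}\label{l:I}
For general $a\in Z$, we have $I^{m}\cong(L_{Z}^{m})_{a}$ for all $m$. In
particular the lowest and highest degrees of $I$ are $m^{-}$ and $m^{+}$.
\end{lemma}

\begin{proof}
The adjunction map is functorial, so we may treat each summand
$Q=\IC_{Z',L}$ separately. If $Z'=Z$, then $\iota^{!}Q\to\iota^{*}Q$ is an
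isomorphism. If $Z'$ does not contain $Z$, it does not contain $a$. If $Z'$
contains $Z$ with codimension $c>0$, the support and cosupport conditions
for $Q$ say that at a general point of $Z$ the cohomology of $\iota^{*}Q$
lies in degrees $<c$, and that of $\iota^{!}Q$ in degrees $>c$. Such a
summand contributes nothing to $I$.
\end{proof}

\section{Ng\^o's inequality}\label{s:ngo}

Suppose in addition that $\pi:J\to A$ is a smooth commutative group
algebraic space of finite type, with connected fibres, acting on $N$ over
$A$. The following is a form of the inequality of \cite[\S7]{Ngo}. The use
of a class of lowest degree is borrowed from the classical theory of Hopf
algebras \cite{MM}.

\begin{proposition}\label{p:ngo}
Let $a$ be a general point of a support $Z$. If all orbits of $J_{a}$ in
$N_{a}$ have dimension at least $\gamma$, then
$$
m^{+}\geq d_{N}-\dim Z+\gamma .
$$
\end{proposition}

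\begin{proof}
Put $G=J_{a}$, let $\mu:G\times N_{a}\to N_{a}$ be the action, and let
$\eta\in H^{2}(N)$ be an ample class. We first check that
\begin{equation}\label{e:stable}
\eta I\subset I,\qquad \mu^{*}I\subset H^{*}(G)\otimes I .
\end{equation}
The first inclusion is the functoriality of $K_{Z}\to K$, applied to
$\eta:K\to K[2]$. For the second, consider the automorphism
$\sigma(h,y)=(h,hy)$ of $J\times_{A}N$ over $J$. By proper base change it
induces an automorphism $\sigma^{*}$ of $\pi^{*}K$. Since $\pi$ is smooth,
$\pi^{*}K_{Z}\to\pi^{*}K$ is the adjunction map for the closed subspace
$\pi^{-1}(Z)$ of $J$. So, again by functoriality, $\sigma^{*}$ lifts to
$\pi^{*}K_{Z}$. On $G$ both complexes are constant, and their cohomology
over $G$ gives the map
$$
H^{*}(G)\otimes\cH^{*}(K_{Z})_{a}\longrightarrow
H^{*}(G)\otimes H^{*}(N_{a})=H^{*}(G\times N_{a}).
$$
Its image $H^{*}(G)\otimes I$ is therefore stable under $\sigma^{*}$. As
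$\mu^{*}\alpha=\sigma^{*}(1\otimes\alpha)$, this proves \eqref{e:stable}.
\medskip

Now take a nonzero $\alpha\in I$ of the lowest degree $m^{-}$. By
\eqref{e:stable}, $\mu^{*}\alpha$ lies in $H^{0}(G)\otimes I^{m^{-}}$.
Restricting to the identity of the connected group $G$, we find
$$
\mu^{*}\alpha=1\otimes\alpha .
$$

Choose a connected component $M$ of $N_{a}$ on which $\alpha\neq0$, and a
point $y\in M$ whose orbit $B$ is closed. Then $B$ is an abelian variety of
dimension $b\geq\gamma$, and the orbit map $q:G\to B$ is a surjective
homomorphism. The cohomology of a connected commutative algebraic group is
the exterior algebra on the dual of its rational Tate module. Since $q$ is
surjective on these modules, $q^{*}$ is injective. As $\eta$ is ample on
$B$, we get $q^{*}\eta^{b}\neq0$.
\medskip

On $G\times M$, the K\"unneth component of $\mu^{*}\eta^{b}$ in
$H^{2b}(G)\otimes H^{0}(M)$ is $q^{*}\eta^{b}\otimes1$, as one sees by
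restricting to $G\times\{y\}$. So the component of
$$
\mu^{*}(\eta^{b}\alpha)=\mu^{*}\eta^{b}\cdot(1\otimes\alpha)
$$
in $H^{2b}(G)\otimes H^{m^{-}}(M)$ is
$q^{*}\eta^{b}\otimes\alpha|_{M}\neq0$. Hence $\eta^{b}\alpha$ is a nonzero
element of $I$, and $m^{+}\geq m^{-}+2\gamma$. We conclude by
\eqref{e:dual}.
\end{proof}

\section{The Severi inequality}

We return to the Hitchin fibration and to the notation of
Section~\ref{s:spectral}. The following bound is the classical estimate by
the normal sheaf (see \cite{DH}), applied to all the components at once.

\begin{proposition}\label{p:severi}
If $a$ is a general point of an irreducible closed set $Z\subset\A$, then
$$
\dim Z\leq\gamma_{a}-s+(n_{1}+\dots+n_{s})d' .
$$
\end{proposition}

\begin{proof}
Factor the spectral polynomial and normalize the components over an
algebraic closure of $k(Z)$. These data are defined over a finite
extension, which is separable because $k$ has characteristic zero. They
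therefore spread out over a smooth variety $S$, \'etale over $Z$. We obtain
families of polynomials $P_{i}$, smooth projective curves
$\mathcal{C}_{i}\to S$, and maps $\nu_{i}:\mathcal{C}_{i}\to\Sigma$, whose
fibres at any $t\in S$ are the objects attached to its image $a\in Z$.

Let $v\in T_{t}S$. Lift $v$ locally along $C_{i}$ to a vector field
$\tilde v$ tangent to $\mathcal{C}_{i}$. The map
$w\mapsto d\nu_{i}(w)\wedge d\nu_{i}(\tilde v)$ on the tangent bundle of
$C_{i}$ does not depend on the lift. This defines a linear map
$$
T_{t}S\longrightarrow\bigoplus_{i=1}^{s}
H^{0}(C_{i},\omega_{C_{i}}\otimes\nu_{i}^{*}\omega_{\Sigma}^{-1}).
$$
The line bundle $\omega_{\Sigma}^{-1}=p^{*}(\omega_{X}^{-1}(D))$ has degree
$n_{i}d'>0$ on $C_{i}$, so the $i$-th summand has dimension
$g_{i}-1+n_{i}d'$. It remains to see that the map is injective.

Let $v$ be in its kernel. At each point $c\in C_{i}$ where $C_{i}\to\Sigma$
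is immersive, $v$ has a lift $\tilde v$ with $d\nu_{i}(\tilde v)=0$.
Differentiating the identity $P_{i}\circ\nu_{i}=0$ along $\tilde v$ shows
that $\partial_{v}P_{i}$ vanishes at $\nu_{i}(c)$. So $\partial_{v}P_{i}$
vanishes on the integral curve $P_{i}=0$. Its degree in $u$ is less than
$n_{i}$, so it is zero. This holds for all $i$, whence
$\partial_{v}P_{a}=0$. Since $S\to\A$ is unramified, $v=0$.
\end{proof}

\section{Dimension of the Hitchin fibres}

For $x\in X$, let $Y_{x}\subset N$ be the closed set where the value of
$\theta$ at $x$ has no cyclic vector. (This value is an endomorphism of the
fibre of $\cE$, defined up to a nonzero scalar.) We postpone the proof of
the next statement to Section~\ref{s:cone}.

\begin{proposition}\label{p:cone}
We have $\dim N_{0}\leq d_{f}$, and $\dim(N_{0}\cap Y_{x})<d_{f}$ for every
$x\in X$.
\end{proposition}

\begin{corollary}\label{c:fibres}
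Every fibre $N_{a}$ has pure dimension $d_{f}$. If $X_{a}$ is integral,
then $N_{a}$ is irreducible.
\end{corollary}

\begin{proof}
Let $\Gm$ act on $N$ by scaling $\theta$. Then $f$ is equivariant for an
action on $\A$ with positive weights. Let $Y\subset N$ be closed and
$\Gm$-stable. As $f$ is proper, the set of $a$ with
$\dim(N_{a}\cap Y)\geq r$ is closed. It is also $\Gm$-stable, so it
contains $0$ unless it is empty. Taking $Y=N$ and $Y=Y_{x}$, we see that
both bounds of Proposition~\ref{p:cone} hold for every fibre. By
\eqref{e:dim}, each component of $N_{a}$ has dimension at least $d_{f}$.
Hence $N_{a}$ has pure dimension $d_{f}$, and $N_{a}\cap Y_{x}$ is nowhere
dense in it.

Suppose that $X_{a}$ is integral. Remove from $N_{a}$ the finitely many
$Y_{x}$ for which $x$ lies under a singular point of $X_{a}$. A module
$\cF$ in the remaining dense open set is torsion free of rank one, and by
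Nakayama's lemma it has a single generator at each singular point. So it is
a line bundle. These line bundles all have the same degree, so they lie in
one orbit of the connected group $J_{a}$. Thus $N_{a}$ is irreducible.
\end{proof}

\section{The main theorem}

\begin{theorem}[Chaudouard and Laumon \cite{CL}]\label{t:main}
The complex $Rf_{*}\Ql$ has no support other than $\A$. Equivalently,
$$
Rf_{*}\Ql\cong\bigoplus_{m}\IC_{\A,\,R^{m}f^{\mathrm{sm}}_{*}\Ql}[-m].
$$
\end{theorem}

\begin{proof}
Let $Z$ be a support and $a$ a general point of $Z$, and let
$I\subset H^{*}(N_{a})$ be the subspace of Section~\ref{s:perverse}. Its
highest degree $m^{+}$ is at most $2\dim N_{a}=2d_{f}$.
Lemma~\ref{l:orbit} and Proposition~\ref{p:ngo}, followed by
Proposition~\ref{p:severi} and \eqref{e:dim}, give
$$
2d_{f}\;\geq\;m^{+}\;\geq\;d_{N}-\dim Z+\gamma_{a}\;\geq\;
2d_{f}+(s-1)+\Bigl(n-\sum_{i}n_{i}\Bigr)d' .
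$$
Since $d'>0$, we must have $s=1$, $n_{1}=n$ and $m^{+}=2d_{f}$.

So $X_{a}$ is integral, and $N_{a}$ is irreducible by
Corollary~\ref{c:fibres}. The space $H^{2d_{f}}(N_{a})$ is then the line
spanned by $\eta^{d_{f}}$, where $\eta$ is an ample class on $N$. Since
$I^{2d_{f}}\neq0$, we have $\eta^{d_{f}}\in I$.

Let $\xi$ be a geometric generic point of $\A$. The specialization map
$H^{*}(N_{a})\to H^{*}(N_{\xi})$ does not kill $\eta^{d_{f}}$, because
$N_{\xi}$ is projective of dimension $d_{f}$. But its restriction to $I$ is
induced by $\cH^{*}(K_{Z})_{a}\to\cH^{*}(K_{Z})_{\xi}$. Hence $K_{Z}$ has a
nonzero stalk at $\xi$, and $Z=\A$.

Restricting the decomposition of Theorem~\ref{t:dec} to $\A^{\mathrm{sm}}$
now identifies $L_{\A}^{m}$ with $R^{m}f^{\mathrm{sm}}_{*}\Ql$.
\end{proof}

\section{Dimension of the global nilpotent cone}\label{s:cone}

It remains to prove Proposition~\ref{p:cone}. We describe $N_{0}$ by the
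downward flows of $\Gm$, as Hausel \cite{Hausel} does. For $d>2g-2$, the
tangent spaces of these flows are also computed by Bai and Fang
\cite[\S2]{BF}.
\medskip

We use the theorem of Bia{\l}ynicki-Birula \cite[Theorem~4.1]{BB} for the
smooth quasi-projective $\Gm$-variety $N$. It says that, for each connected
component $F$ of the fixed locus, $F$ is smooth and
$$
F^{-}=\{z\in N\mid \lim_{t\to\infty}tz\text{ exists and lies in }F\}
$$
is locally closed and is a bundle of affine spaces over $F$. Moreover, the
tangent space of $F^{-}$ at $y\in F$ is the sum of the weight spaces of
$T_{y}N$ of weight $\leq0$. In particular $F^{-}$ is irreducible. Since
$N_{0}$ is projective, it is covered by the finitely many $F^{-}$. It is
therefore enough to show that $\dim F^{-}\leq d_{f}$, and that
$F\not\subset Y_{x}$ when equality holds.
\medskip

Let $(\cE,\theta)\in F$. As in \cite[Lemma~4.1]{Simpson}, the generalized
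eigenspaces of an isomorphism $(\cE,\theta)\cong(\cE,2\theta)$ give a
grading
$$
\cE=\cE_{1}\oplus\dots\oplus\cE_{l},\qquad
\theta(\cE_{i})\subset\cE_{i+1}(D),
$$
where $\cE_{l+1}=0$. A stable Higgs bundle is indecomposable, so we may
assume that the $\cE_{i}$, and the maps
$\theta_{i}:\cE_{i}\to\cE_{i+1}(D)$ for $i<l$, are all nonzero. Put
$$
\cEnd_{j}=\bigoplus_{i}\mathcal{H}om(\cE_{i},\cE_{i+j}),\qquad
\rho=\mathrm{rk}\,\cEnd_{0}=\sum_{i}(\mathrm{rk}\,\cE_{i})^{2}\geq n .
$$
The complex $\cT$ is the direct sum of the complexes
$\cT_{j}=[\cEnd_{j}\to\cEnd_{j+1}(D)]$. The automorphism of $\cE$ equal to
$t^{-i}$ on $\cE_{i}$ carries $t\theta$ to $\theta$, so $t\in\Gm$ acts on
$H^{1}(X,\cT_{j})$ by $t^{-j}$. Now $H^{2}(X,\cT)=0$, and $H^{0}(X,\cT)=k$
comes from $\cT_{0}$. Therefore
\begin{align*}
\dim F^{-}&=1-\sum_{j\geq0}\chi(\cT_{j})\\
&=1-\chi(\cEnd_{0})
+\sum_{j\geq1}\bigl(\chi(\cEnd_{j}(D))-\chi(\cEnd_{j})\bigr)\\
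&=1+\rho(g-1)+\frac{n^{2}-\rho}{2}\,d
\;=\;d_{f}-\frac{\rho-n}{2}\,d' .
\end{align*}
This is at most $d_{f}$, with equality only if all the $\cE_{i}$ are line
bundles.
\medskip

In that case $(\cE,\theta)$ is determined by $\cE_{1}$ and the divisors of
zeros $\Delta_{i}$ of the $\theta_{i}$, through
$\cE_{i+1}=\cE_{i}(\Delta_{i}-D)$. Keep $\cE_{1}$ fixed and let each
$\Delta_{i}$ vary in its symmetric power of $X$. The stable members of this
family form a nonempty open subset of an irreducible variety. They are
fixed by $\Gm$, so they all lie in $F$. For a general member, no
$\Delta_{i}$ contains $x$, and then a nonzero vector in the fibre of
$\cE_{1}$ at $x$ is cyclic. Hence $F\not\subset Y_{x}$, and
Proposition~\ref{p:cone} is proved.\qed

\section{The canonical divisor}

Sections~\ref{s:perverse} and~\ref{s:ngo} do not involve $D$, but the
hypothesis $d'>0$ cannot be dropped from Theorem~\ref{t:main}. If $g\geq2$
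and $D$ is canonical, then $\omega_{\Sigma}$ is trivial, and the proof of
Proposition~\ref{p:severi} gives only $\dim Z\leq\gamma_{a}$. This bound no
longer excludes reducible spectral curves. De Cataldo, Heinloth and
Migliorini \cite{dCHM} have shown that such curves do give further supports
in that case.

\end{document}
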